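\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
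\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Optimal recovery of shared structure from multiple networks\\ with arbitrary unknown edge distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted networks on a common vertex set often share a low-rank center, while their noise varies across edges and networks in ways that the analyst cannot specify. We determine how well the shared structure can be recovered when every edge of every network has its own unknown distribution. The noise is either symmetric, with no moment or smoothness conditions, or has mean zero and six bounded moments. The answer is governed by an information kernel attached to the graph limit of the noise. One polynomial-time estimator attains the resulting efficiency bound for the latent positions, including the constant, and comes with valid confidence regions. Another attains the exact threshold for weak recovery of two communities. In particular, suppose that symmetric edge distributions are an arbitrary measurable function of hidden network, vertex, network--vertex and edge effects. Then, as the numbers of vertices and networks grow, both estimators match an oracle that is told every edge distribution.
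\end{abstract}

\section{Introduction}

Studies of brain connectivity produce one weighted network per subject, with vertices aligned to a common atlas, and a basic goal is to recover the structure that the subjects share. The noise in such data is far from uniform. Some subjects move in the scanner, some regions are hard to image, and a region may be badly registered in one subject and well registered in the next. The shape of the noise can vary along with its scale. One would like to know how much accuracy is lost because these distributions are unknown.

Levin, Lodhia and Levina (2022) formalized the problem. They observe $N$ networks on $n$ vertices with a common low-rank expectation, and the noise on edge $ij$ of network $s$ has an arbitrary distribution $F_{s,ij}$. They estimate one weight per network, and obtain rates for the weighted average when each network has a single sub-gamma parameter. They leave edge-specific parameters and heavy tails for future work, and suggest that the former be handled by imposing structure, such as low rank, on the parameters.

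In this paper we solve the asymptotic problem without imposing such structure. We associate with the array $(F_{s,ij})$ an information kernel $J$ and prove three results.
\begin{enumerate}
\item A single estimator recovers the latent positions with the error prescribed by the inverse information (Theorem~\ref{thm:upper}).
\item No estimator does better, even if it is given the noise model and all of its hidden variables (Theorem~\ref{thm:lower}).
\item For two communities with signal $\pm\theta$, the threshold for weak recovery is $nN\theta^2\|J\|=1$. It is reached in polynomial time without knowledge of $\theta$ or the noise (Theorem~\ref{thm:threshold}).
\end{enumerate}
Each distribution is observed only once, and there are no covariates to say which edges resemble each other. We therefore build covariates from the noise itself. The residuals joining an edge to a few reference vertices, in its own network and a few reference networks, turn out to reveal everything about its distribution that survives in the limit.

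For one matrix with i.i.d.\ noise, it is known that the entries should be passed through the score function (Lesieur et al.\ 2015; Perry et al.\ 2018). The closest result to ours is that of Montanari, Ruan and Yan (2018), who learn the score from the data and attain the sharp operator-norm risk and recovery threshold. They require one common noise density, smooth and with finite variance. We allow every entry its own distribution.

A second line of work treats heterogeneous noise whose law is known (Behne and Reeves 2022; Guionnet et al.\ 2022). Pak et al.\ (2023) proposed a spectral method for block-structured variances, and Mergny et al.\ (2024) and Bandeira et al.\ (2024) found its threshold. De and Kunisky (2025) give lower bounds for general known variance profiles. For unknown profiles, Landa et al.\ (2026) study noise equalization and Bao et al.\ (2026) estimate spike strengths. Our aim is different, namely to extract all of the information in the unknown distributions. Xie and Xu (2019) and Xie and Wu (2022) improve on spectral embeddings by one-step and estimating-equation methods, given a likelihood or a weight function. Here neither is supplied. Han et al.\ (2026) take an empirical Bayes approach to unknown variances in the estimation of a single mean.

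Theorems~\ref{thm:upper} and~\ref{thm:lower} are network analogues of the adaptivity theorems of Stone (1975) and Bickel (1982), and we borrow several ideas. Growing families of moment conditions come from Chamberlain (1987) and Newey (1988), and the use of contexts is inspired by universal denoising (Weissman et al.\ 2005). The first part of Lemma~\ref{lem:context} is a version of the results on shell $\sigma$-fields of exchangeable arrays (Aldous 1981; Kallenberg 2005), which we prove with box norms (Gowers 2007). Theorem~\ref{thm:threshold} uses a Bethe Hessian (Saade et al.\ 2014; Pak et al.\ 2023) and information percolation (Polyanskiy and Wu 2020).

Section~\ref{sec:setup} describes the model and defines $J$. Section~\ref{sec:method} presents the estimator and its optimality, Section~\ref{sec:comm} treats community detection, and Section~\ref{sec:disc} discusses what remains open. Proofs are in the Appendix.

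\section{Problem Setup and Notation}\label{sec:setup}

We observe symmetric $n\times n$ matrices, self-loops included,
\[
A^{(s)}=P+E^{(s)},\quad s=1,\dots,N,\qquad P=XX^T,\qquad X=\sqrt\theta\,x\in\R^{n\times d}.
\]
The rank $d$ is fixed and known, and $\theta=\theta_n\in(0,1]$ is unknown. For some constant $M$, the rows of $x$ satisfy $\|x_i\|\le M$ and $x^Tx/n\succeq I/M$. All limits are as $n\to\infty$. We group the observations into \emph{cells}, in one of two regimes.
\begin{itemize}
\item \emph{Many networks:} $N\to\infty$ at any rate. A cell is $e=(s,\{i,j\})$ and its noise is $\eps_e=E^{(s)}_{ij}$. Put $m=1$ and $L=N$.
\item \emph{Few networks:} $N\ge1$ is fixed. A cell is $e=\{i,j\}$ and its noise is the vector $\eps_e=(E^{(s)}_{ij})_{s\le N}$, whose coordinates may be dependent. Put $m=N$ and $L=1$.
\end{itemize}
Thus $L$ cells lie over each pair $ij$, and for each we see $A_e=P_e\one+\eps_e\in\R^m$, where $P_e=P_{ij}$. The $\eps_e$ are independent, with unknown laws $F_e$ that may depend on $n$ and on $X$. We assume one of two centering conditions, and the estimators are told which.
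\begin{description}
\item[(Sym)] $\eps_e$ and $-\eps_e$ have the same law, and $N^{-1}\sum_s\Pr[|E^{(s)}_{ij}|\le M]\ge1/M$ for all $i,j$.
\item[(Mean)] $\E\eps_e=0$ and $\E\|\eps_e\|^6\le M$.
\end{description}
Condition (Sym) allows atoms, Cauchy tails and gross symmetric contamination. Condition (Mean) includes sub-gamma noise with bounded network- and edge-specific parameters.

We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_{\max}$ for the operator, Frobenius, nuclear and entrywise maximum norms, $\circ$ for the entrywise product, and $[Q]_d$ for a best rank-$d$ approximation of $Q$. Constants $c,C>0$ do not depend on $n$.

\subsection{The Information Kernel}

\begin{definition}
Relabel the vertices, and in the many-network regime also the networks, uniformly at random. The model \emph{converges} if, for every $p$, the joint law of $x_1,\dots,x_p$ and the noise in the non-loop cells with all indices at most $p$ converges weakly.
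\end{definition}

Convergence is not a structural restriction. If the averages of the $F_e$ are tight, as they always are under (Mean), then every subsequence has a convergent subsequence.

The limit is exchangeable, and its restrictions to disjoint index sets are independent. By the Aldous--Hoover theorem (Kallenberg 2005, Chapter 7), it can be generated from i.i.d.\ uniform variables $\xi$ as follows. We have $x_i=x(\xi_i)$ for a bounded function $x(\cdot)$. Given the $\xi$'s, the $\eps_e$ are independent with laws
\begin{equation}\label{eq:AH}
\kappa_e=\kappa(\xi_s,\xi_i,\xi_j,\xi_{si},\xi_{sj},\xi_{ij})\quad\text{(many networks)},\qquad
\kappa_e=\kappa(\xi_i,\xi_j)\quad\text{(few networks)},
\end{equation}
where $\kappa$ is measurable and symmetric in $i$ and $j$.

Let $\partial=\sum_{a\le m}\partial/\partial z_a$. For a law $F$ on $\R^m$ define
\[
I(F)=\sup_\psi\int(2\partial\psi-\psi^2)\,dF\in[0,\infty].
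\]
Under (Sym), $\psi$ ranges over bounded smooth functions with bounded gradient, and $I(F)$ is the Fisher information for a shift along $\one$. Under (Mean), $\psi$ ranges over linear functions, and $I(F)=\one^T\operatorname{Cov}(F)^{-1}\one$ whenever the inverse exists. Put $I_e=I(\kappa_e)$ and
\[
J(u,v)=\frac1m\E[I_e\mid\xi_i=u,\xi_j=v],\qquad \cJ(u)=\int_0^1J(u,v)\,x(v)x(v)^T\,dv.
\]
We call $J$ the \emph{information kernel}, and write $\|J\|\le\infty$ for its operator norm on $L^2[0,1]$. Define $J_K$ and $\cJ_K$ in the same way from $I_e\wedge K$, and let $\Sigma(u)=\lim_{K\to\infty}\cJ_K(u)^{-1}$. We show below that these inverses exist. When $\cJ(u)$ is finite, $\Sigma(u)=\cJ(u)^{-1}$.

\subsection{Motivating Examples}

\begin{example}[Hidden effects]\label{ex:latent}
Suppose that the true laws are generated as $F_e=\kappa_e$ by~\eqref{eq:AH}, and $x_i=x(\xi_i)$. By the law of large numbers the model converges in probability to $(x,\kappa)$, so our results apply by passing to subsequences. For instance, let $N\to\infty$ and let $E^{(s)}_{ij}$ be normal with standard deviation $\sigma_{si}\sigma_{sj}$, where the $\sigma_{si}$ are i.i.d.\ and bounded above and below. All networks are equally noisy overall, so network weights do not help. Their average has noise variance about $(\E\sigma^2)^2/N$, whereas $J=(\E\sigma^{-2})^2$. The available gain $(\E\sigma^2\,\E\sigma^{-2})^2$ can be arbitrarily large.
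\end{example}

\begin{example}[Noise that looks normal]
Let $N\to\infty$ and let $\alpha_{si},\beta_{ij}$ be independent random signs. Give $E^{(s)}_{ij}$ the density $\phi(z)\{1+\alpha_{si}\alpha_{sj}\beta_{ij}(\cos bz-e^{-b^2/2})/4\}$, where $\phi$ is the standard normal density. Pooled over any edge, or over any row of any network, the noise is asymptotically standard normal. Nevertheless $J$ is of order $b^2$ for large $b$.
\end{example}

\begin{example}[Unstructured variances]\label{ex:NS}
Let $N$ be fixed and let the $N$ errors on edge $ij$ be independent $\mathcal N(0,\sigma_{ij}^2)$, with $\sigma_{ij}^{-2}$ i.i.d.\ $\chi^2_\nu/\nu$. This is a network version of the problem of Neyman and Scott (1948). Here $\kappa_e$ is a multivariate $t$ law, and under (Sym) we get $J=(\nu+N)/(\nu+N+2)$. Known variances would give information $1$. The sample mean has infinite variance if $\nu\le2$.
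\end{example}

\section{Methods and Theoretical Results}\label{sec:method}

In this section $nN\theta^2\to\infty$. Let $\omega=\min(n,nN\theta^2)$ for few networks and $\omega=\min(n,N,nN\theta^2)$ for many. The only tuning parameter is an integer $k=k_n$ with
\begin{equation}\label{eq:k}
k\to\infty,\qquad \log^2k=o(\log\omega).
\end{equation}
For example, if $nN\theta^2\ge\log n$, one may take $\lfloor\log\log n\rfloor$, capped at $\lfloor\log N\rfloor$ for many networks.

\subsection{Contexts}

Choose at random a \emph{pool} of $\lceil\sqrt n\rceil$ vertices and, for many networks, $\lceil\sqrt N\rceil$ networks. A \emph{pool cell} is a cell with an index in the pool. The other non-loop cells are \emph{free}.

Independently for each free cell $e$, order its two endpoints at random and draw from the pool a list of $k$ distinct \emph{reference} vertices and, for many networks, $k$ distinct reference networks. The \emph{context} $c_e$ lists the noise in all non-loop cells, other than $e$, whose indices come from $e$ and its references. These are $O(k^3)$ pool cells. A function of the context has \emph{depth} $l$ if it uses only the first $l$ references of each kind. In the limit array we give each cell infinitely many references.

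Let $\psi_0=\arctan$ under (Sym) and $\psi_0(z)=z$ under (Mean). Our \emph{dictionary} begins with $g_1(z,c)=\sum_a\psi_0(z_a)$. It continues with an enumeration $g_2,g_3,\dots$ of the functions
\[
\sin(w^Tz)\cos(w'^Tc+\varphi)\ \text{ under (Sym)},\qquad z_a\cos(w'^Tc+\varphi)\ \text{ under (Mean)},
\]
where $w,w'$ are rational vectors, $w'$ has finite depth, and $\varphi\in\{0,\pi/2\}$. We arrange that $g_l$ has depth at most $l$. We rescale by rational constants so that the trigonometric parts and their partial derivatives up to order two are bounded by $1$. In both cases $\E g_l(\eps_e,c)=0$ for every fixed $c$.

\begin{lemma}\label{lem:context}
In the limit array, $\kappa_e$ is almost surely a measurable function of $c_e$. Moreover, for all $K,\delta>0$ there is a finite rational linear combination $g$ of dictionary functions such that $a_e=\int\partial g(z,c_e)\,\kappa_e(dz)$ and $v_e=\int g(z,c_e)^2\,\kappa_e(dz)$ satisfy
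\[
\E(a_e-I_e\wedge K)^2+\E(v_e-I_e\wedge K)_+^2\le\delta^2.
\]
\end{lemma}

One function of an entry and its context can therefore stand in for all the unknown scores. The proof is in Appendix~\ref{apx:context}.

\subsection{Efficient Estimation of the Latent Positions}

We first compute a pilot estimate. Put each cell, loops included, in a set $\cT$ independently with probability $1/k$. With $\rho'=\psi_0$, and with sums over $s$ restricted to entries whose cell is in $\cT$, let
\[
\cL(Q)=\frac kN\sum_{i,j}\sum_s\rho(A^{(s)}_{ij}-Q_{ij}),\qquad \Psi(Q)_{ij}=\frac kN\sum_s\psi_0(A^{(s)}_{ij}-Q_{ij}).
\]
Under (Mean), set $Q^0=[\Psi(0)]_d$. Under (Sym), set $Q^0=[\hat Q]_d$, where $\hat Q$ minimizes the convex function $\cL(Q)+k^2\sqrt{n/N}\,\|Q\|_*$ over symmetric $Q$ with $\|Q\|_{\max}\le k$. Iterate
\[
Q^{t+1}=[Q^t+\Psi(Q^t)/k]_d,\qquad 0\le t<T=\lceil k\log^2k\rceil.
\]
Let $\tilde P$ be the last iterate and $\tilde X\in\R^{n\times d}$ its adjacency spectral embedding.

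We then correct each row. Call the free cells outside $\cT$ \emph{test cells}. Let $\hat\eps_e=A_e-\tilde P_e\one$, let $\hat c_e$ be the context formed from these residuals, and put $\bg=(g_1,\dots,g_k)^T$. Sum over the test cells containing $i$, writing $j$ for the other endpoint and evaluating $\bg$ at $(\hat\eps_e,\hat c_e)$:
\[
S_i=\sum\bg\otimes\tilde X_j,\qquad G_i=\sum\partial\bg\otimes\tilde X_j\tilde X_j^T,\qquad
\Omega_i=\sum\bg\bg^T\otimes\tilde X_j\tilde X_j^T+\frac LkI_k\otimes\tilde X^T\tilde X.
\]
Our estimator is
\begin{equation}\label{eq:est}
\hat X_i=\tilde X_i+\hat J_i^{-1}G_i^T\Omega_i^{-1}S_i,\qquad \hat J_i=G_i^T\Omega_i^{-1}G_i.
\end{equation}
If an inverse does not exist, as for pool vertices, we keep $\tilde X_i$. The procedure takes time polynomial in $n$ and $N$. We measure error by the fraction of vertices that are misplaced by more than $r$ on the natural scale,
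\[
\err_r(\hat X)=\min_{O\text{ orthogonal}}\frac1n\#\bigl\{i:\sqrt{nN\theta}\,\|\hat X_i-OX_i\|>r\bigr\}.
\]
Below, $\xi$ is uniform on $[0,1]$ and $\gamma$ is an independent standard normal vector.

\begin{theorem}\label{thm:upper}
Assume (Sym) or (Mean), $nN\theta^2\to\infty$ and~\eqref{eq:k}, and let $r>0$.
\begin{enumerate}
\item[(a)] There is a random orthogonal $O$ such that, for an independent uniformly chosen vertex $i$,
\[
\limsup_n\Pr\bigl[(\hat X_i-OX_i)^T\hat J_i(\hat X_i-OX_i)>r\bigr]\le\Pr[\chi^2_d>r].
\]
\item[(b)] If the model converges, then
\[
\limsup_n\E\err_r(\hat X)\le\Pr\bigl[\|\Sigma(\xi)^{1/2}\gamma\|>r\bigr].
\]
\end{enumerate}
\end{theorem}

Part (a) gives confidence ellipsoids and does not require convergence. The main difficulty in the proof is that the pilot errors in the other rows are larger than the accuracy we seek. The iterations make them cancel in every bounded average. Details are in Appendices~\ref{apx:pilot} and~\ref{apx:upper}.

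\subsection{Optimality}\label{sec:opt}

Call $\kappa$ \emph{regular} if, almost surely, the following holds. Under (Sym), $\kappa_e$ is symmetric, gives mass at least $1/M$ to $[-M,M]^m$, and $\E[I_e\mid\xi_i]<\infty$. Under (Mean), $\kappa_e$ has mean zero, sixth moment at most $M$, and covariance at least $I/M$.

In the \emph{oracle model} we draw the $\xi$'s and reveal them, together with $\kappa$ and a baseline matrix $P^0$ with $\|P-P^0\|_{\max}=O(n^{-1/2})$. Loops have standard normal noise. Under (Sym) we take $F_e=\kappa_e$, so the oracle knows every edge distribution exactly.

Under (Mean), the oracle knows each distribution up to a vanishing tilt. Let $\bar z=z\,1\{\|z\|\le n^{1/4}\}$ and
\[
b_e(z)=\one^T\Bigl(\int z\bar z^T\,d\kappa_e\Bigr)^{-1}\Bigl(\bar z-\int\bar z\,d\kappa_e\Bigr),
\qquad A_e-P^0_e\one\sim\{1+(P_e-P^0_e)b_e\}\,\kappa_e.
\]
Since $\int b_e\,d\kappa_e=0$, $\int zb_e\,d\kappa_e=\one$ and $|b_e|\le Cn^{1/4}$, the noise satisfies (Mean) and has limit $\kappa$. Also $\int b_e^2\,d\kappa_e\to I_e$ uniformly.

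\begin{theorem}\label{thm:lower}
Let $\kappa$ be regular, let $x(\cdot)$ be bounded and known with $\int xx^T\succ0$, and let $nN\theta^2\to\infty$. In the oracle model take $P^0_{ij}=\theta\,x(\xi_i)^Tx(\xi_j)$ and $X_i=\sqrt\theta\,x(\xi_i)+y_i/\sqrt{nN\theta}$, with $y_i$ i.i.d.\ uniform on the ball of radius $R$. Then for every $r>0$,
\[
\liminf_{R\to\infty}\,\liminf_n\,\inf_{\check X}\E\err_r(\check X)\ge\Pr\bigl[\|\Sigma(\xi)^{1/2}\gamma\|>r\bigr],
\]
where the infimum is over all estimators available to the oracle.
\end{theorem}

For each $R$ this model has limit $(x,\kappa)$, so Theorem~\ref{thm:upper} applies to it and the two bounds agree. The proof is in Appendix~\ref{apx:lower}.

\begin{remark}[The cost of unknown distributions]
Under (Sym), heterogeneity driven by hidden effects costs nothing, however complicated $\kappa$ is. Heterogeneity private to individual cells, as in Example~\ref{ex:NS}, is averaged into $\kappa_e$, and this can lower the information. That loss is unavoidable: if the $F_e$ are drawn independently with means $\kappa_e$, the data have the same law as when $F_e=\kappa_e$. Under (Mean) the dictionary is linear in $z$, so weighting is enough, provided that each cell has its own weight.
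\end{remark}

\section{Community Detection at the Information Threshold}\label{sec:comm}

Now let $d=1$, $x_i\in\{\pm1\}$ and $nN\theta^2\to\tau\in(0,\infty)$. This is a centered weighted block model with two communities. The \emph{overlap} of an estimate $\hat x$ is $|\ip{\hat x}{x}|/(\sqrt n\,\|\hat x\|)$.

No pilot is needed. Take $k=\lfloor\log n\rfloor$, capped at $\lfloor\log N\rfloor$ for many networks, and form $\hat c_e$ from the raw observations. Let $f_1,f_2,\dots$ list the rational linear combinations of the dictionary, each infinitely often, with $f_l$ of depth at most $l$. Summing over the free cells over $ij$, put
\[
Y^l_{ij}=\frac1{\sqrt{nL}}\sum f_l(A_e,\hat c_e),\qquad \hat a^l_{ij}=\frac1L\sum\partial f_l(A_e,\hat c_e),\qquad H^l=Y^l-\diag\bigl((Y^l\circ Y^l)\one\bigr).
\]
Select the first $l\le k$ with $\lmax(H^l)>1+1/l$, or $l=1$ if there is none. Let $y$ be a top unit eigenvector of $H^l$, and return
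\[
\hat x=\diag(y)\,\hat a^l\diag(y)\,\gamma,\qquad\gamma\sim\mathcal N(0,I_n).
\]

\begin{theorem}\label{thm:threshold}
Assume (Sym) or (Mean).
\begin{enumerate}
\item[(a)] If the model converges and $\tau\|J\|>1$, then the overlap of $\hat x$ is bounded away from zero in probability. That is, $\lim_{\delta\to0}\limsup_n\Pr[\text{overlap}<\delta]=0$.
\item[(b)] Let $\kappa$ be regular with $\tau\|J\|<1$. In the oracle model with $P^0=0$ and i.i.d.\ uniform signs $x_i$ independent of the $\xi$'s, the overlap of every estimator tends to zero in probability.
\end{enumerate}
\end{theorem}

The selection rule works because, for any $f_l$, noise alone cannot push $\lmax(H^l)$ above $1$ asymptotically. Above the threshold, the function from Lemma~\ref{lem:context} does produce a larger eigenvalue. Details are in Appendix~\ref{apx:threshold}.

\section{Summary and Discussion}\label{sec:disc}

We have shown that one kernel determines both the efficiency bound and the weak recovery threshold for shared structure under arbitrary unknown edge distributions, and that both are attainable in polynomial time.

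Several questions remain. Our results are asymptotic, with fixed rank and bounded latent positions, and they control the distribution of the row errors rather than the worst row. The limit does not see a vanishing fraction of cells. In particular we do not exploit a few extremely precise networks among many, as the weights of Levin et al.\ (2022) do, and $J$ is not informative for sparse binary networks. The case $\tau\|J\|=1$ is not covered. Finally, our dictionary and tuning were chosen for the proofs, and we make no claim about their performance at moderate sample sizes.

\appendix
\section{Proofs and Technical Results}

We repeatedly use a consequence of Lata{\l}a (2005): a symmetric $n\times n$ matrix with independent centered entries whose fourth moments are at most $\sigma^4$ has expected operator norm at most $C\sigma\sqrt n$. Let $i$ be an independent uniformly chosen vertex. Let $\cP$ be generated by $i$, the pool, the references and orderings, and the noise in the pool cells.

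\subsection{Proof of Lemma~\ref{lem:context} (Contexts determine the edge laws)}\label{apx:context}

Regard a cell as a list of $q\in\{2,3\}$ indices. Let $\cF_e$ be generated by the $\xi$'s indexed by proper subsets of $e$. We may write $\eps_e$ as a function of these and one further independent uniform variable $\xi_e$. For an infinite reference set $R$ disjoint from $e$, let $\mathcal C(e,R)$ be generated by the context. Put $\cA_e=\cF_e\cap\mathcal C(e,R)$, all $\sigma$-fields being completed. By exchangeability, $\cA_e$ does not depend on $R$. For the first claim it suffices to show, for bounded measurable $f$, that
\[
u_e:=\E[f(\eps_e)\mid\cF_e]-\E[f(\eps_e)\mid\cA_e]=0.
\]

Let $e'$ be a cell with indices in $R$. For $\alpha\subseteq\{1,\dots,q\}$, let $e^\alpha$ take its indices in the positions $\alpha$ from $e'$ and the others from $e$. Put
\[
D(e')=\prod_{\alpha\ne\emptyset}\bigl(f(\eps_{e^\alpha})-\E[f(\eps_{e^\alpha})\mid\cA_{e^\alpha}]\bigr).
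\]
Give $e^\alpha$ the references $R\setminus e'$. Since $e^\alpha$ omits an index of $e$, its context does not contain $e$, so $D(e')$ is $\mathcal C(e,R)$-measurable. Along a sequence of disjoint cells $e'$, the $D(e')$ are i.i.d.\ given $\cF_e$. Their averages converge to $D=\E[D(e')\mid\cF_e]$, which is therefore $\cA_e$-measurable. Integrating out the $\xi_{e^\alpha}$ gives
\[
0=\E u_eD=\E u_eD(e')=\E\prod_\alpha u_{e^\alpha}.
\]
For $p\le q$, let $|\beta_p|\le1$ be a function of the variables in $\cF_e$ that do not involve the $p$-th index. For $p=1,\dots,q$ in turn, condition on all variables not involving the $p$-th index and apply Cauchy--Schwarz. This removes the copies of $\beta_p$ and duplicates that index, so
\[
\Bigl|\E u_e\prod_p\beta_p\Bigr|^{2^q}\le\E\prod_\alpha u_{e^\alpha}=0.
\]
Such products span a dense subspace of $L^2(\cF_e)$. Hence $u_e=0$.

It follows that $\kappa_e$ is the conditional law of $\eps_e$ given $c_e$. Let $\beta\ge0$ be bounded, continuous and of finite depth. Under (Sym), $\E\psi(\eps_e)\beta(c_e)=0$ for bounded continuous odd $\psi$, for every $n$ and hence in the limit. So $\kappa_e$ is symmetric. Under (Mean), the same argument, with truncation and uniform integrability, shows that $\kappa_e$ has mean zero and sixth moment at most $M$.

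For symmetric $F$, replacing $\psi$ by its odd part does not decrease $\int(2\partial\psi-\psi^2)\,dF$. By cutting off, periodizing and approximating in $C^1$, we may then restrict $\psi$ to rational combinations of the $\sin(w^Tz)$. Under (Mean) we may restrict to rational linear functions. Optimizing over scalar multiples gives $I(F)=\sup_\psi(\int\partial\psi\,dF)^2/\int\psi^2\,dF$. Thus, for any $\delta'>0$, this countable family contains a $\psi$ with
\[
\Bigl|\int\partial\psi\,d\kappa_e-I_e\wedge K\Bigr|\le\delta',\qquad\int\psi^2\,d\kappa_e\le I_e\wedge K+\delta'.
\]
Let $\beta_l(c_e)$ indicate that the first such function is $\psi_l$. For small $\delta'$ and large $p$, the function $\sum_{l\le p}\beta_l(c)\psi_l(z)$ satisfies the desired bound with $\delta/2$. Finally, approximate each $\beta_l$ in $L^4$ by a rational trigonometric polynomial of finite depth. Since $a_e$ and $v_e$ are linear and quadratic in the $\beta_l$ with bounded coefficients, they change arbitrarily little in $L^2$. \qed

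\medskip
The next result transfers the lemma to finite $n$. Fix $g$ in the span of the dictionary. Summing over the free cells over $ij$, put
\[
a_{ij}=\frac1L\sum\int\partial g(z,c_e)\,F_e(dz),\qquad v_{ij}=\frac1L\sum\int g(z,c_e)^2\,F_e(dz).
\]
Define the kernels $\mathsf a(\xi_i,\xi_j)=\E[a_e\mid\xi_i,\xi_j]$ and $\mathsf v(\xi_i,\xi_j)=\E[v_e\mid\xi_i,\xi_j]$.

\begin{proposition}\label{prop:sample}
Suppose that the model converges. For constants $\alpha,\beta$ and the random vertex $i$,
\[
\frac1n\sum_j(\alpha a_{ij}+\beta v_{ij})x_jx_j^T\ \Rightarrow\ \int(\alpha\mathsf a+\beta\mathsf v)(\xi,u)\,x(u)x(u)^T\,du.
\]
Moreover $\lmax(a/n)\to\lmax(\mathsf a)$ and $\|v/n\|\to\|\mathsf v\|$ in probability.
\end{proposition}

\begin{proof}
The entries of $a$ and $v$ are bounded, so we use moments. Consider a joint moment of the displayed matrix, or the first or second moment of $\tr(a/n)^p$ or $\tr(v/n)^p$ with $p\ge3$. Up to $o(1)$, it is the expectation of a product of coordinates of $x$ and factors $\partial g(\eps_e,c_e)$ or $g(\eps_e,c_e)^2$, over a fixed number of randomly placed free cells on distinct vertex pairs. Here we used that distinct free cells are independent given $\cP$.

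With probability tending to one, the networks of these cells and the references used by $g$ are all distinct. On this event all the indices are uniformly distributed, because the pool is. Convergence of the model therefore gives convergence to the same expectation in the limit array. Under (Mean), sixth moments provide the uniform integrability. In the limit, the factors are independent given the vertex variables, with conditional means $\mathsf a$ or $\mathsf v$.

This proves the first claim, and shows that $\tr(a/n)^p\to\tr\mathsf a^p$ in probability for $p\ge3$. Hence the measures $\sum\lambda^4\delta_\lambda$ formed from the eigenvalues converge weakly. An eigenvalue of size at least $c$ carries mass at least $c^4$, so the extreme eigenvalues converge. The same holds for $v$.
\end{proof}

\subsection{Analysis of the pilot (Errors cancel in bounded averages)}\label{apx:pilot}

Write $U\lesssim u$ if $|U|=O_P(k^Cu)$ for some $C$, and $U\ll u$ if $k^CU/u\to0$ in probability for every $C$. Put
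\[
\zeta=\sqrt{n/N},\qquad\eta=(nN\theta^2)^{-1/2}=\zeta/(n\theta).
\]
By~\eqref{eq:k}, $e^{C\log^2k}\omega^{-c}\ll1$ for all $c,C>0$. In particular $\eta\ll1$. Let $\Delta=\tilde P-P$, let $O$ minimize $\|\tilde XO-X\|_F$ over orthogonal matrices, and put $\tilde x=\tilde XO/\sqrt\theta$ and $h=\tilde x-x$.

\begin{proposition}\label{prop:pilot}
We have $\|\Delta\|_F\lesssim\zeta$ and $\|h\|_F\lesssim\sqrt n\,\eta$. Moreover $\ip bh\ll n\eta$, uniformly over any $k^{O(1)}$ matrices $b\in\R^{n\times d}$ that are $\cP$-measurable with $\|b\|_{\max}\le C$.
\end{proposition}

\begin{proof}
Let $\Pi_0$ project onto the range of $P$. Its entries are $O(1/n)$. The map $\Pi B=B-\Pi_0^\perp B\Pi_0^\perp$ is an orthogonal projection on symmetric matrices, $\Pi B$ has rank at most $2d$, and $\|\Pi B\|_{\max}\le C\|B\|_{\max}$. For symmetric $U$ with $\|U\|<\lambda_d(P)/2$,
\begin{equation}\label{eq:expand}
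\|[P+U]_d-P-\Pi U\|_F\le C\|U\|^2/(n\theta).
\end{equation}
To see this, put $Q=[P+U]_d$ and $F=P+U-Q$, so that $\|F\|\le\|U\|$, $\|Q-P\|\le2\|U\|$ and $FQ=0$. The matrix in~\eqref{eq:expand} is $\Pi_0^\perp Q\Pi_0^\perp-\Pi F$, which has rank at most $3d$. With $+$ denoting the pseudoinverse,
\[
\Pi_0^\perp Q\Pi_0^\perp=\Pi_0^\perp(Q-P)Q^+(Q-P)\Pi_0^\perp,\qquad F\Pi_0=F(P-Q)P^+.
\]
Since $\lambda_d(P)\ge n\theta/M$, this gives~\eqref{eq:expand}.

\emph{Step 1: $\|Q^0-P\|_F\lesssim\zeta$.} Under (Mean), $\E\Psi(0)=P$ and $\|\Psi(0)-P\|\lesssim\zeta$, which suffices. Under (Sym) we use the standard argument for Lipschitz losses (cf.\ Elsener and van de Geer 2018). By symmetry $\E\Psi(P)=0$, and the second part of (Sym) gives $\E[\cL(P+U)-\cL(P)]\ge ck^{-2}\|U\|_F^2$ on the feasible set. Symmetrization, contraction and Lata{\l}a's bound give
\[
\E\sup_{\|U\|_*\le R}\bigl|\cL(P+U)-\cL(P)-\E[\cL(P+U)-\cL(P)]\bigr|\le Ck\zeta R.
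\]
Let $\lambda=k^2\zeta$ and $R=C_1k^2\lambda$. With probability $1-O(1/k)$ the supremum is at most $\lambda R/2$. Also $\|P+U\|_*-\|P\|_*\ge\|U\|_*-2\sqrt{2d}\,\|U\|_F$. So at feasible points with $\|U\|_*=R$, the objective exceeds its value at $P$ by at least
\[
ck^{-2}\|U\|_F^2-2\sqrt{2d}\,\lambda\|U\|_F+\lambda R/2\ge\lambda R/4
\]
if $C_1$ is large. By convexity $\|\hat Q-P\|_*\le R\lesssim\zeta$, even for a minimizer computed to accuracy $\zeta^2$. Finally $\|Q^0-P\|_F\le2\|\hat Q-P\|_F$.

\emph{Step 2: the iterates stay close.} Let $\Delta^t=Q^t-P$, $Z=\Psi(P)$ and $U^t=\Delta^t+\Psi(Q^t)/k$. Then $\|Z\|\lesssim\zeta$. Since $0\le\psi_0'\le1$, each entry of $U^t-Z/k$ is no larger in modulus than that of $\Delta^t$. By~\eqref{eq:expand},
\[
\|\Delta^{t+1}\|_F\le\|\Delta^t\|_F+\sqrt{2d}\,\|Z\|+C(\|\Delta^t\|_F+\|Z\|)^2/(n\theta).
\]
As $T\lesssim1$ and $\zeta/(n\theta)\ll1$, induction gives, uniformly in $t$,
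\begin{equation}\label{eq:iter}
\|\Delta^t\|_F\lesssim\zeta,\qquad\|\Delta^{t+1}-\Pi U^t\|_F\lesssim\eta\zeta,\qquad\|\Delta^t-\Pi\Delta^t\|_F\lesssim\eta\zeta.
\end{equation}
The last bound is~\eqref{eq:expand} with $U=\Delta^t$. With probability tending to one $\tilde P=\tilde X\tilde X^T$. The bound on $h$ then follows from $\|\tilde XO-X\|_F^2\le C\|\Delta\|_F^2/\lambda_d(P)$ (Tu et al.\ 2016, Lemma 5.4).

\emph{Step 3: $\ip B\Delta\ll n\zeta$ for symmetric $\cP$-measurable $B$ with bounded entries.} Let $\hat W_{ij}=(k/N)\sum_s\psi_0'(E^{(s)}_{ij})$, summed over entries in $\cT$, and let $W=\E\hat W$. Then $c\le W_{ij}\le1$ and $\|\hat W-W\|\lesssim\zeta$. Entrywise,
\begin{equation}\label{eq:U}
U^t=\Delta^t-W\circ\Delta^t/k+Z/k-(\hat W-W)\circ\Delta^t/k+O(\Delta^t\circ\Delta^t).
\end{equation}
Define $B_0=\Pi B$ and $B_{p+1}=B_p-\Pi(W\circ B_p)/k$. These matrices are $\cP$-measurable and satisfy
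\[
\Pi B_p=B_p,\qquad\|B_p\|_F\le Cn(1-c/k)^p,\qquad\|B_p\|_{\max}\le Ce^{C\log^2k}\quad(p\le T).
\]
Since $B_p\circ\Delta^t$ has rank at most $4d^2$, the inner product of $B_p$ with the last two terms of~\eqref{eq:U} is at most
\[
C\|B_p\|_{\max}\bigl(\|\hat W-W\|\,\|\Delta^t\|_F+\|\Delta^t\|_F^2\bigr)\lesssim e^{C\log^2k}\zeta^2\ll n\zeta.
\]
Together with~\eqref{eq:iter}, this gives $\ip{B_p}{\Delta^{t+1}}-\ip{B_{p+1}}{\Delta^t}-\ip{B_p}Z/k\ll n\zeta$. Summing over $p+t=T-1$,
\[
\ip B\Delta-\ip{B_T}{\Delta^0}-\ip{\bar B}Z\ll n\zeta,\qquad\bar B=\frac1k\sum_{p<T}B_p,\qquad\|\bar B\|_F\le Cn.
\]
Here $\ip{B_T}{\Delta^0}\lesssim e^{-c\log^2k}n\zeta\ll n\zeta$.

Split $Z=Z'+Z''$, where $Z'$ collects the pool cells. Given $\cP$, the entries of $Z''$ are independent and centered, so $\ip{\bar B}{Z''}\lesssim n/\sqrt N\ll n\zeta$. Pool cells are a fraction $O(\omega^{-1/2})$ of all cells. Hence, given the choice of pool,
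\[
\E\|\Pi Z'\|_F^2\le2\,\E\|Z'\Pi_0\|_F^2\le\frac Cn\sum_{j,j'}\Var Z'_{jj'}\le Ck^2\omega^{-1/2}\zeta^2.
\]
So $\ip{\bar B}{Z'}=\ip{\bar B}{\Pi Z'}\ll n\zeta$. Only the Chebyshev bound for $Z''$ depends on $B$, and it survives a union over $k^{O(1)}$ matrices.

\emph{Step 4: from $\Delta$ to $h$.} Let the skew-symmetric matrix $\Xi$ solve $x^Tx\,\Xi+\Xi\,x^Tx=b^Tx-x^Tb$. Then $b'=b+x\Xi$ has bounded entries and $x^Tb'$ is symmetric. By the choice of $O$, $x^Th$ is symmetric, so $\ip{b'}h=\ip bh$. The matrix
\[
B=n\bigl\{b'x^++(b'x^+)^T-(x^+)^Tx^Tb'x^+\bigr\}
\]
is symmetric, has bounded entries and satisfies $Bx=nb'$. Since $\Delta/\theta=hx^T+xh^T+hh^T$,
\[
2n\ip bh=\ip B\Delta/\theta+O(n\|h\|_F^2)\ll n^2\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper} (Efficient estimation)}\label{apx:upper}

The update~\eqref{eq:est} is equivariant under rotations of $\tilde X$, so we may take $O=I$. The random vertex $i$ is outside the pool with probability tending to one. Write $\Av$ for $(nL)^{-1}$ times the sum over test cells containing $i$. Let $\cG$ be generated by $\cP$, $\cT$ and the noise in $\cT$. Given $\cG$, the pilot and all the $\hat c_e$ are fixed, and the test cells are independent with their original laws.

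The vertex $i$, the pool and the references are independent of the pilot, and each cell in the context of a random free cell lies over a uniformly distributed pair. Proposition~\ref{prop:pilot} and Markov's inequality therefore give
\begin{equation}\label{eq:basic}
\Av\|h_j\|^2\lesssim\eta^2,\qquad\Av\bigl(\Delta_{ij}^2+\|\hat c_e-c_e\|^2\bigr)\lesssim\theta^2\eta^2,\qquad\max_j|\Delta_{ij}|\lesssim1.
\end{equation}
Normalize by setting $S=S_i/(nL\sqrt\theta)$, $G=G_i/(nL\theta)$ and $\Omega=\Omega_i/(nL\theta)$. Put $\Lambda=G^T\Omega^{-1}G$ and $\Gamma=\Lambda^{-1}G^T\Omega^{-1}$. Then
\[
\hat J_i=nL\theta\,\Lambda,\qquad\Gamma G=I,\qquad\hat X_i/\sqrt\theta=\tilde x_i+\Gamma S/\theta.
\]

\emph{Step 1: the coefficient matrices.} With $\bg$ now evaluated at $(\eps_e,\hat c_e)$, define
\[
\bar G=\Av\E[\partial\bg\mid\cG]\otimes x_jx_j^T,\qquad
\bar\Omega=\Av\E[\bg\bg^T\mid\cG]\otimes x_jx_j^T+I_k\otimes\frac{x^Tx}{kn},
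\]
and form $\bar\Lambda$ and $\bar\Gamma$ from these. The functions $g_l$ and $\partial g_l$ are Lipschitz in $z$ and have bounded conditional fourth moments. So~\eqref{eq:basic} and the Cauchy--Schwarz and Chebyshev inequalities give
\[
\|G-\bar G\|+\|\Omega-\bar\Omega\|\lesssim\eta+(nL)^{-1/2}\ll1.
\]
We have $y^T\bar\Lambda y=\max_\beta(2\beta^T\bar Gy-\beta^T\bar\Omega\beta)$. For a fixed $g=\sum\alpha_lg_l$, take $\beta=\alpha\otimes y$. A fraction $1-o_P(1)$ of the cells containing $i$ are test cells, and $\hat c_e$ may be replaced by $c_e$ using~\eqref{eq:basic}. Hence
\begin{equation}\label{eq:var}
\bar\Lambda\succeq\frac1n\sum_j(2a_{ij}-v_{ij})x_jx_j^T-o_P(1)I.
\end{equation}
For $g=g_1$, the bound $W_{ij}\ge c$ gives $n^{-1}\sum_ja_{ij}x_jx_j^T\succeq(c-o_P(1))I$. Using a small multiple of $g_1$ in~\eqref{eq:var}, we get $\bar\Lambda\succeq cI$ with probability tending to one. Since also $\bar\Omega\succeq cI/k$,
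\[
\|\bar\Gamma\|+\|\bar\Lambda\|\lesssim1,\qquad\|\Gamma-\bar\Gamma\|+\|\Lambda-\bar\Lambda\|\ll1.
\]

\emph{Step 2: linearization.} We have $\eps_e=\hat\eps_e+\Delta_{ij}\one$ and $\Delta_{ij}=\theta(h_i^T\tilde x_j+x_i^Th_j)$. Put
\[
S^0=\Av\bg(\eps_e,\hat c_e)\otimes x_j,\qquad u=\Av(x_i^Th_j)\,\partial\bg(\hat\eps_e,\hat c_e)\otimes\tilde x_j.
\]
A Taylor expansion about $\hat\eps_e$ gives
\begin{equation}\label{eq:taylor}
\|S-S^0+\theta Gh_i+\theta u\|\lesssim\theta\eta^2.
\end{equation}
Indeed, the remainder is $\lesssim\Av\Delta_{ij}^2\|\tilde x_j\|\lesssim\theta\eta^2$ by~\eqref{eq:basic}. The only other term is $\Av\bg(\eps_e,\hat c_e)\otimes h_j$. It is centered given $\cG$, with standard deviation $\lesssim\eta(nL)^{-1/2}\lesssim\theta\eta^2$.

We claim that $\|u\|\ll\eta$. By~\eqref{eq:basic}, replacing $(\hat\eps_e,\hat c_e,\tilde x_j)$ by $(\eps_e,c_e,x_j)$ changes $u$ by $\lesssim\eta^2$. The coordinates then have the form
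\[
\frac1n\sum_jD_{ij}\,x_{jp}\,x_i^Th_j,\qquad D_{ij}=\frac1L\sum_{\text{test cells over }ij}\partial g_l(\eps_e,c_e).
\]
Let $\bar D=\E[D\mid\cP]$. The contribution of $\bar D$ is $\ll\eta$ by Proposition~\ref{prop:pilot} with $b_j=\bar D_{ij}x_{jp}x_i$. Given $\cP$, the entries of $D$ are bounded and independent, so $\|D-\bar D\|\lesssim\sqrt n$. The contribution of $D-\bar D$ has root mean square over $i$ at most $Cn^{-3/2}\|D-\bar D\|\,\|h\|_F\lesssim\eta/\sqrt n$. This proves the claim.

Multiply~\eqref{eq:taylor} by $\Gamma/\theta$. The term $h_i$ cancels the pilot error in row $i$, leaving
\[
\bigl\|\sqrt{nN\theta}\,(\hat X_i-X_i)-(\bar\Lambda/m)^{-1/2}V\bigr\|\ll1,\qquad V=\sqrt{nL}\,\bar\Lambda^{1/2}\bar\Gamma S^0.
\]

\emph{Step 3: the limit.} Given $\cG$, the vector $V\in\R^d$ is a sum of independent centered terms whose third absolute moments sum to $\lesssim(nL)^{-1/2}$. Its covariance is at most $\bar\Lambda^{1/2}\bar\Gamma\bar\Omega\bar\Gamma^T\bar\Lambda^{1/2}=I$. By Lyapunov's theorem, its conditional law is within $o_P(1)$, in bounded Lipschitz distance, of a centered normal law with covariance at most $I$. The quadratic form in (a) equals $\|V\|^2+o_P(1)$, and (a) follows.

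For (b), Proposition~\ref{prop:sample} with $g=g_1$ gives $\E[a_ex_jx_j^T\mid\xi_i]\succeq cI$. Since $a_e\ne0$ forces $I_e>0$, we have $\cJ_K(\xi)\succ0$ almost surely.

Fix $r'<r$. Let $\pi(Q)=\Pr[\|Q^{-1/2}\gamma\|>r']$ if $Q\succ0$, and $\pi(Q)=1$ otherwise. This function is upper semicontinuous, and by Anderson's inequality it is nonincreasing in the semidefinite order. By the normal approximation, \eqref{eq:var} and Proposition~\ref{prop:sample},
\[
\limsup_n\E\err_r(\hat X)\le\limsup_n\E\,\pi(\bar\Lambda/m)\le\E\,\pi\Bigl(\frac1m\int(2\mathsf a-\mathsf v)(\xi,u)\,x(u)x(u)^T\,du\Bigr).
\]
For $g$ as in Lemma~\ref{lem:context}, the last matrix is at least $\cJ_K(\xi)-\delta'(\xi)I$, where $\delta'\ge0$ and $\E\delta'\le C\delta$. Let $\delta\to0$, then $K\to\infty$, then $r'\to r$. \qed

\subsection{Proof of Theorem~\ref{thm:lower} (The oracle lower bound)}\label{apx:lower}

We first remove the rotation. Reveal $X_j$ for an independent random sample of $\lceil\sqrt n\rceil$ vertices, and let $\check O$ minimize the fraction of errors on this sample. The condition $\|\check X_j-OX_j\|^2>t$ is a linear inequality in $(\check X_jX_j^T,\|\check X_j\|^2+\|X_j\|^2)$, so these sets of vertices form a class of bounded VC dimension. By the uniform law of large numbers, $\check O$ attains $\err_r(\check X)$ up to $o_P(1)$. By exchangeability, it is thus enough to bound $\Pr[\|\check y-y_1\|>r]$ from below, where $\check y$ may use the data, the $\xi$'s and $(y_j)_{j\ne1}$.

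Condition on the $\xi$'s and $(y_j)_{j\neq1}$. The parameter $y_1$ affects only cells containing vertex $1$. Over the pair $1j$ it changes $P_e$ by
\[
t_e=y_1^T\bigl(x(\xi_j)+o(1)\bigr)/\sqrt{nN}.
\]
The loops carry total information $O(1/n)$ and can be ignored. We check that this experiment is locally asymptotically normal with information $\cJ(\xi_1)$.

Consider (Sym). As $I_e<\infty$, the Riesz theorem gives $\ell\in L^2(\kappa_e)$ with $\int\partial\psi\,d\kappa_e=\int\psi\ell\,d\kappa_e$ for all test functions $\psi$, and $\int\ell^2\,d\kappa_e=I_e$. Disintegrate $\kappa_e$ along lines parallel to $\one$. Testing with product functions shows that this identity holds on almost every line. A law on the line with finite information has an absolutely continuous density (Huber 1981, Chapter 4). So $\kappa_e$ has a density $f$ with respect to a measure invariant under shifts along $\one$, and $\sqrt f$ has an $L^2$ derivative along $\one$ with $4\|\partial\sqrt f\|_2^2=I_e$. Consequently
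\begin{equation}\label{eq:hell}
\|\sqrt f(\cdot-t\one)-\sqrt f\|_2^2\le t^2I_e/4,
\end{equation}
and the remainder $\|\sqrt f(\cdot-t\one)-\sqrt f+t\partial\sqrt f\|_2^2$ is both $o(t^2)$ and at most $t^2I_e$.

Since $\E[I_e\mid\xi_1]<\infty$, dominated convergence shows that the sum of the remainders at $t=t_e$ tends to zero in probability. The same holds for the Lindeberg sums of the scores. Given $\xi_1$, cells that share no other index are independent, so $\sum_et_e^2I_e\to y_1^T\cJ(\xi_1)y_1$ in probability. These are the standard sufficient conditions for local asymptotic normality of independent observations (Ibragimov and Has'minskii 1981, Chapter II).

Under (Mean), the likelihood ratio of a cell against $y_1=0$ is $1+t_eb_e(1+o(1))$. Uniformly, $|t_eb_e|\le Cn^{-1/4}$ and $\int b_e^2\,d\kappa_e\to I_e$. A Taylor expansion of the logarithm gives the same conclusion.

We now use the Bayes form of H\'ajek's theorem (ibid., Section II.12). For a locally asymptotically normal experiment with information $\cJ\succ0$ and the uniform prior on a ball of radius $R$, the lower limit of the Bayes risk, as $n\to\infty$ and then $R\to\infty$, is at least $\Pr[\|\cJ^{-1/2}\gamma\|>r]$. Regularity gives $I_e\ge c$, so $\cJ(\xi_1)\succ0$. Integrating over $\xi_1$ with Fatou's lemma completes the proof. \qed

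\subsection{Proof of Theorem~\ref{thm:threshold} (The weak recovery threshold)}\label{apx:threshold}

We use the following consequence of Theorems 2.2 and 2.4 of Bandeira et al.\ (2024), the latter due to Brailovskaya and van Handel, and the formula of Lehner (1999). Let $W$ be symmetric with independent centered entries of variance at most $C/n$ and modulus at most $n^{-c}$. Put $\cS(Q)=\E WQW$. For deterministic symmetric $A_0$,
\begin{equation}\label{eq:lehner}
\lmax(A_0+W)=\inf_{Q\succ0}\lmax\bigl(A_0+Q^{-1}+\cS(Q)\bigr)+o_P(1).
\end{equation}

\begin{proposition}\label{prop:bethe}
Let $Y$ be symmetric with zero diagonal and independent entries satisfying $|\E Y_{ij}|\le C/n$ and $\E Y_{ij}^6\le C/n^3$. Let $V_{ij}=\Var Y_{ij}$ and $H=Y-\diag((Y\circ Y)\one)$. Then $\lmax(H-\E Y)\le1+o_P(1)$. If moreover $\|V\|\le1-c$ and $\lmax(\E Y)\ge1+c$, then $\lmax(H)\ge1+c'-o_P(1)$, where $c'>0$ depends only on $c$ and $C$.
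\end{proposition}

\begin{proof}
By Rosenthal's inequality with third moments and a union bound, $(Y\circ Y)\one-V\one$ tends to zero uniformly in probability. Truncate the entries of $W=Y-\E Y$ at $n^{-1/10}$. With probability tending to one this changes no entry, and it changes means and variances by $O(n^{-5/2})$. We may therefore apply~\eqref{eq:lehner}. For real symmetric $Q$ with diagonal $q$, we have $\cS(Q)=\diag(Vq)+V\circ Q$. Taking $A_0=-\diag(V\one)$ and $Q=I$ proves the first claim.

For the second, let $A_0=\E Y-\diag(V\one)$. Let $w$ be a top unit eigenvector of $\E Y$, so that $\|w\|_\infty\le C/\sqrt n$. Define
\[
q=(I-V)^{-1}(w\circ w),\qquad D=\diag(Vq),\qquad F=ww^T+D.
\]
Then $q\ge0$ and $\|q\|\le C/\sqrt n$, so $0\le D_{ii}\le C/n$. The diagonal of $F$ is $q$, and $\tr F=1+\tr D\le C$.

We have $\cS(F)=D+V\circ ww^T\succeq0$. Thus $D^{1/2}\cS(F)D^{1/2}$ is within $C/n^2$ of $D^2$ in Frobenius norm. Match their eigenvalues by the Hoffman--Wielandt inequality, and use $|\sqrt a-\sqrt b|\le|a-b|^{1/2}$ and H\"older's inequality. This gives
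\[
\|D^{1/2}\cS(F)^{1/2}\|_*\ge\tr D-Cn^{-1/4}.
\]
Also $\tr FA_0=\lmax(\E Y)-q^TV\one=\lmax(\E Y)-\tr D$. Hence, for every $Q\succ0$,
\begin{align*}
\tr F\cdot\lmax\bigl(A_0+Q^{-1}+\cS(Q)\bigr)
&\ge\tr FA_0+\tr DQ^{-1}+\tr\cS(F)Q\\
&\ge\tr FA_0+2\|D^{1/2}\cS(F)^{1/2}\|_*\\
&\ge\tr F+c-Cn^{-1/4}.
\end{align*}
The second line uses $2\|B_1B_2\|_*\le\|B_1\|_F^2+\|B_2\|_F^2$. Now apply~\eqref{eq:lehner}.
\end{proof}

\emph{Proof of (a).} Fix $g=f_l$ and condition on $\cP$. We have $A_e=\eps_e+\theta x_ix_j\one$, $\hat c_e=c_e+O(\theta)$ entrywise, and $\E[g(\eps_e,\hat c_e)\mid\cP]=0$. With $\mu=\sqrt{\tau/m}=\lim\theta\sqrt{nL}$, a Taylor expansion gives, uniformly over pairs,
\begin{equation}\label{eq:mom}
\E[Y^l_{ij}\mid\cP]=\frac{\mu\,x_ix_ja_{ij}+o(1)}n,\qquad\Var[Y^l_{ij}\mid\cP]=\frac{v_{ij}+o(1)}n.
\end{equation}
By Rosenthal's inequality, Proposition~\ref{prop:bethe} applies to $Y^l$.

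Choose $K$ with $\tau\|J_K\|>1$, and put $\varrho=m\|J_K\|$. As $J_K\ge0$, this is also the top eigenvalue of $mJ_K$. Since $\mu^2\varrho>1$, there is a rational $\beta>0$ with $\beta^2\varrho<1<\beta\mu\varrho$. For $g$ as in Lemma~\ref{lem:context}, the Hilbert--Schmidt bound and $\mathsf v\ge0$ give $\lmax(\mathsf a)\ge\varrho-\delta$ and $\|\mathsf v\|\le\varrho+\delta$.

Take $\delta$ small. By~\eqref{eq:mom} and Proposition~\ref{prop:sample}, the function $\beta g$ meets both conditions of Proposition~\ref{prop:bethe} with probability tending to one. It appears in the list at some position $l^*$ with $1/l^*<c'$. So, with probability tending to one, the procedure selects some $l\le l^*$ with $\lmax(H^l)>1+1/l$.

Apply the first claim of Proposition~\ref{prop:bethe} to these finitely many $l$. For the selected one,
\[
y^T\E[Y^l\mid\cP]\,y\ge1/l^*-o_P(1).
\]
Also $\|\hat a^l-a\|=O_P(\sqrt n+n\theta)=o_P(n)$. Let $B=\diag(y)\hat a^l\diag(y)$. By~\eqref{eq:mom}, with probability tending to one $x^TBx\ge cn$, and hence $\|Bx\|\ge c\sqrt n$. On the other hand $\|B\|_F\le\|\hat a^l\|_{\max}\le C$. Given $B$, the variable $\ip{\hat x}x$ is $\mathcal N(0,\|Bx\|^2)$, while $\|\hat x\|=O_P(1)$. This proves (a).

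\medskip
\emph{Proof of (b).} Given the $\xi$'s, each non-loop cell is the output of a channel with binary input $x_ix_j$. By~\eqref{eq:hell}, or directly under (Mean), the squared Hellinger distance between its two output laws is at most $p_e=(1+o(1))\theta^2I_e$.

The Kullback--Leibler contraction coefficient of a binary-input channel is at most this squared distance (Polyanskiy and Wu 2017). Replacing each channel by an erasure channel that transmits with probability at least its contraction coefficient can only increase the information about any function of the inputs, however dependent they are (Polyanskiy and Wu 2020, Section 4). Declare the cells open independently with probabilities $p_e\wedge1$. The mutual information between $x_1x_2$ and the oracle's observations is then at most $\log2$ times the probability that an open path joins $1$ and $2$. We show that this probability tends to zero.

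Call a self-avoiding path of cells \emph{proper} if its cells lie in distinct networks. For few networks, every such path counts as proper. Along a proper path, the $I_e$ are independent given the vertex variables. So the expected number of open proper paths of length $\ell$ from vertex $1$ is at most
\[
(\tau+o(1))^\ell\ip1{J^\ell1}\le(\tau\|J\|)^\ell+o(1).
\]
Fix $\ell$. The expected number of shorter open proper paths from $1$ to $2$ is $O(1/n)$.

It remains to treat open paths that first repeat a network at a step $p\le\ell$. By dominated convergence, the probability that some open proper path from $1$ of length less than $\ell$ contains a cell with $I_e>K$ tends to zero as $K\to\infty$, uniformly in $n$. The expected number of open paths that first repeat a network at step $p$ and have $I_e\le K$ before that step is at most $C(CK)^{p-1}\,pn\theta^2\,\E I_e$. This is $O(1/N)$, since $\E I_e\le m\|J\|$.

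Letting $n$, then $K$, then $\ell$ tend to infinity shows that the connection probability vanishes. By Pinsker's inequality and exchangeability, the posterior mean $\bar Q$ of $xx^T$ satisfies $\E\|\bar Q\|_F^2=o(n^2)$. Any estimator with $\|\check x\|=1$ therefore has
\[
\E\ip{\check x}x^2=\E\,\check x^T\bar Q\check x\le\E\|\bar Q\|_F=o(n),
\]
which proves (b). \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Aldous, D. (1981). Representations for partially exchangeable arrays of random variables. \emph{J. Multivariate Anal.} 11.

Bandeira, A., Cipolloni, G., Schr\"oder, D. and van Handel, R. (2024). Matrix concentration inequalities and free probability II. arXiv:2406.11453.

Bao, Z., Cheong, K. M., Li, Y. and Qiu, J. (2026). Spike estimation from heteroscedastic noise via random splitting. arXiv:2609.11169.

Behne, J. and Reeves, G. (2022). Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. \emph{AISTATS}.

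Bickel, P. (1982). On adaptive estimation. \emph{Ann. Statist.} 10.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34.

De, D. and Kunisky, D. (2025). Computational and statistical lower bounds for low-rank estimation under general inhomogeneous noise. arXiv:2510.08541.

Elsener, A. and van de Geer, S. (2018). Robust low-rank matrix estimation. \emph{Ann. Statist.} 46.

Gowers, W. T. (2007). Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Ann. of Math.} 166.

Guionnet, A., Ko, J., Krzakala, F. and Zdeborov\'a, L. (2022). Low-rank matrix estimation with inhomogeneous noise. arXiv:2208.05918.

Han, Y., Shetty, A. and Shkrob, J. (2026). An empirical Bayes perspective on heteroskedastic mean estimation. arXiv:2603.13499.

Huber, P. (1981). \emph{Robust Statistics}. Wiley.

Ibragimov, I. and Has'minskii, R. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

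Kallenberg, O. (2005). \emph{Probabilistic Symmetries and Invariance Principles}. Springer.

Landa, B., Strino, F., Parisi, F., Li, R. and Kluger, Y. (2026). Blind noise equalization for large data matrices under general variance profiles. arXiv:2611.08784.

Lata{\l}a, R. (2005). Some estimates of norms of random matrices. \emph{Proc. Amer. Math. Soc.} 133.

Lehner, F. (1999). Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121.

Lesieur, T., Krzakala, F. and Zdeborov\'a, L. (2015). MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel. \emph{Allerton}.

Levin, K., Lodhia, A. and Levina, E. (2022). Recovering shared structure from multiple networks with unknown edge distributions. \emph{J. Mach. Learn. Res.} 23. arXiv:1906.07265.

Mergny, P., Ko, J. and Krzakala, F. (2024). Spectral phase transition and optimal PCA in block-structured spiked models. arXiv:2403.03695.

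Montanari, A., Ruan, F. and Yan, J. (2018). Adapting to unknown noise distribution in matrix denoising. arXiv:1810.02954.

Newey, W. (1988). Adaptive estimation of regression models via moment restrictions. \emph{J. Econometrics} 38.

Neyman, J. and Scott, E. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16.

Pak, A., Ko, J. and Krzakala, F. (2023). Optimal algorithms for the inhomogeneous spiked Wigner model. arXiv:2302.06665.

Perry, A., Wein, A., Bandeira, A. and Moitra, A. (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Ann. Statist.} 46.

Polyanskiy, Y. and Wu, Y. (2017). Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}. Springer.

Polyanskiy, Y. and Wu, Y. (2020). Application of the information-percolation method to reconstruction problems on graphs. \emph{Math. Stat. Learn.} arXiv:1806.04195.

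Saade, A., Krzakala, F. and Zdeborov\'a, L. (2014). Spectral clustering of graphs with the Bethe Hessian. \emph{NeurIPS}.

Stone, C. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3.

Tu, S., Boczar, R., Simchowitz, M., Soltanolkotabi, M. and Recht, B. (2016). Low-rank solutions of linear matrix equations via Procrustes flow. \emph{ICML}.

Weissman, T., Ordentlich, E., Seroussi, G., Verd\'u, S. and Weinberger, M. (2005). Universal discrete denoising: known channel. \emph{IEEE Trans. Inform. Theory} 51.

Xie, F. and Wu, D. (2022). Eigenvector-assisted statistical inference for signal-plus-noise matrix models. arXiv:2203.16688.

Xie, F. and Xu, Y. (2019). Efficient estimation for random dot product graphs via a one-step procedure. arXiv:1910.04333.

}
\end{document}
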